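# Free energy of planar symplectic ensembles with non-radial potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The planar symplectic ensemble is a two-dimensional Coulomb gas whose charges also interact with their mirror images. Its free energy has been expanded through the constant term for radial potentials and for a few explicitly solvable weights. For every real-analytic potential with a connected regular droplet, we express this free energy, up to $o(1)$, through that of the determinantal gas with twice as many particles. One consequence is the expansion through the constant term for non-radial potentials, a problem left open by Byun, Kang, and Seo. Another is a strong Szegő theorem for the symplectic ensemble.

## 1. Introduction

Let $z=x+iy$, $dA=dx\,dy/\pi$, $n=2N$, and $\omega=e^{-nQ+f}$. The partition functions of the planar symplectic ensemble and of the determinantal Coulomb gas are
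$$
Z_N(f)=\int_{\mathbb C^N}\prod_{j<k}|z_j-z_k|^2|z_j-\bar z_k|^2\prod_j|z_j-\bar z_j|^2\omega(z_j)\,dA(z_j),\qquad
D_n(f)=\det\Big(\int z^j\bar z^k\omega\,dA\Big)_{j,k=0}^{n-1}.
$$
Let $\mu$ be the probability measure minimizing $I[\mu]=\iint\log\frac1{|z-w|}d\mu\,d\mu+\int Q\,d\mu$. Its support $S$ is the droplet. Put $\check Q(z)=2\int\log|z-w|\,d\mu(w)+\text{const}$, with the constant chosen so that $\check Q=Q$ on $S$. We assume the following.

**(A)** $Q\in C^\infty(\mathbb C)$, $Q(\bar z)=Q(z)$, and $\liminf_{z\to\infty}Q/(2\log|z|)>1$. Near $S$, $Q$ is real-analytic and $\rho=\partial\bar\partial Q>0$. The droplet is the closure of a connected domain bounded by finitely many disjoint analytic Jordan curves, and $Q>\check Q$ off $S$.

Then $d\mu=\rho 1_S\,dA$. The function $f\in C_c^\infty(\mathbb C)$ is real, satisfies $f(\bar z)=f(z)$, and is real-analytic near $S$. We write $L=\log\rho$ and $\Lambda=L-2f$.

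For each component $U$ of $\hat{\mathbb C}\setminus S$, fix a conformal map $\psi_U$ from the unit disc onto $U$, with $\psi_U(0)=\infty$ if $U$ is unbounded. Call $U$ *crossing* if it meets $\mathbb R$. Such a $U$ is symmetric, and we take $\psi_U$ to commute with conjugation. Its boundary meets $\mathbb R$ orthogonally at the two points $\psi_U(\pm1)$. Let $\iota_U=1$ if $U$ is crossing and $\iota_U=0$ otherwise. The number $m=\sum_U\iota_U\ge1$ is also the number of intervals in $S\cap\mathbb R$.

For a function $g$ on $\partial U$, let $g_k$ be the Fourier coefficients of $g(\psi_U(e^{i\theta}))$. Let $v_k$ be those of $v=\log|y|$. Our main result is the following.

**Theorem 1.1.** *Assume (A). As $N\to\infty$,*
$$
\log\frac{Z_N(f)}{N!}=\frac12\log D_{2N}(f)+N\int\log|4y|\,d\mu+\mathcal K(f)+o(1),\tag{1.1}
$$
*where*
$$
\mathcal K(f)=\frac{2-m}4\log2-\frac1{16}\int_S\frac{\partial_y\Lambda}{y}\,dA+\frac14\sum_U\sum_{k\ge1}\Big(k|v_k|^2-k\operatorname{Re}(v_k\overline{\Lambda_k})-\iota_U\frac{1_{k\text{ even}}}k\Big).\tag{1.2}
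$$

**Remark 1.** The integral converges because $\Lambda$ is even in $y$. The series converge because $v-\iota_U\log|2\sin\theta|$ is real-analytic on the circle.

The theorem has two consequences.

### 1.1 The free energy expansion

Let $g^S$ equal $g$ on $S$ and the bounded harmonic extension of $g|_{\partial S}$ off $S$. Let $\Delta$ be the usual Laplacian. Suppose that $S$ is simply connected, with exterior $U$ and map $\psi_U(w)=r/w+O(1)$, $r>0$. Set $\Phi=\psi_U^{-1}$ and $\Omega=\log|(1/\Phi)'|$, and let $\varkappa$ be the curvature of $\partial S$. Define
$$
\mathcal F=\frac1{96}\Big(3\int_{\mathbb C}|\nabla L^S|^2dA-\int_S\big(|\nabla L|^2+3\Delta L\big)dA-\frac4\pi\oint_{\partial S}\varkappa L\,|dz|+4\int_U|\nabla\Omega|^2dA\Big)-\frac16\log r.\tag{1.3}
$$
We evaluate $D_n$ when the droplet grows regularly from a point.

**(G)** $Q$ has a unique global minimum $Q(0)=0$, which is nondegenerate. The potentials $Q_\tau(z)=Q(\sqrt\tau z)/\tau$, $0<\tau\le1$, and their quadratic limit $Q_0$ satisfy (A) with simply connected droplets. Their exterior maps are univalent on a fixed disc of radius greater than one, and depend smoothly on $\sqrt\tau\in[0,1]$.

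**Theorem 1.2.** *Assume (A) and (G). As $N\to\infty$,*
$$
\begin{aligned}
\log Z_N(0)={}&-2I[\mu]N^2+\frac12N\log N+\Big(\frac{\log4\pi}2-1+\int\big(\log|2y|-\tfrac12L\big)d\mu\Big)N+\frac{11}{24}\log N\\
&+\frac{\log2\pi}2-\frac{\log2}{24}+\frac12\zeta'(-1)+\frac12\mathcal F+\mathcal K(0)+o(1).
\end{aligned}
$$

For radial $Q$ with a disc as droplet, $\mathcal K(0)=\frac14\log2+\frac18\log(\rho(0)/\rho(r))$, and we recover Theorem 1.2(ii) of Byun, Kang, and Seo [4]. For an annulus, $m=2$ and (1.1) agrees with their Theorem 1.1.

A non-radial example is $Q=|z|^2-2t\operatorname{Re}z^3$, with $t$ small and the cubic term cut off far from $S$. Here $\psi_U=r/w+3tr^2w^2$ with $r^2-18t^2r^4=1$. One finds $\mathcal K(0)=\frac14\log2-\frac12\log(1-\eta^2)$, where $\eta/(1+\eta^2)=3tr$ and $|\eta|<1$.

The paper [4] raises the non-radial symplectic problem and identifies the obstacle: skew-orthogonal polynomials had been constructed only for special weights [1, 11]. To our knowledge, even the term of order $N$ was unknown for general $Q$. We do not use skew-orthogonal polynomials.

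More is known about the determinantal gas. Its expansion was predicted by Zabrodin and Wiegmann [14] and proved for radial potentials in [4]. Particular non-radial potentials were treated in [5, 6]. The recent preprint [15] treats general potentials, including droplets that are not simply connected. We claim no novelty for the expansion of $D_n$, and derive it under (G) only to make Theorem 1.2 self-contained.

Theorem 1.1 does not need (G). It converts any expansion of $D_n$ for a potential satisfying (A) into one of $Z_N$. Disconnected droplets are not treated here.

### 1.2 Fluctuations

Define
$$
\mathfrak m(g)=\frac18\int_S\Delta g\,dA-\frac18\int_{\mathbb C}\nabla g^S\cdot\nabla L^S\,dA,\qquad
\mathfrak v(g,h)=\frac14\int_{\mathbb C}\nabla g^S\cdot\nabla h^S\,dA.
$$
We use the central limit theorem for the determinantal gas, due to Ameur, Hedenmalm, and Makarov [2] and, in this generality, to Leblé and Serfaty [13, Theorem 1]. It is proved there through the convergence of Laplace transforms, which is the form we need: under (A), for real $g\in C_c^\infty(\mathbb C)$,
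$$
\log\frac{D_n(g)}{D_n(0)}-n\int g\,d\mu\to\mathfrak m(g)+\frac12\mathfrak v(g,g).\tag{1.4}
$$
Subtracting (1.1) at $0$ from (1.1) at $f$ gives the symplectic analogue.

**Corollary 1.3.** *Under (A),*
$$
\log\frac{Z_N(f)}{Z_N(0)}-N\int f\,d\mu\to\frac12\mathfrak m(f)+\frac18\int_S\frac{\partial_yf}{y}\,dA+\frac12\sum_U\sum_{k\ge1}k\operatorname{Re}(v_k\overline{f_k})+\frac14\mathfrak v(f,f).
$$
*In particular, $\sum_jf(z_j)-N\int f\,d\mu$ is asymptotically Gaussian with variance $\frac12\mathfrak v(f,f)$.*

### 1.3 Outline of the proof

Our proof of Theorem 1.1 resembles the method by which Baik, Buckingham, and DiFranco [3] found the constants in the Tracy–Widom tails. They write the square of the Pfaffian quantity as the unitary one times a correction. They then write each factor as a product that starts at the smallest index. The first few terms are evaluated exactly and produce the constant, the middle terms are handled semiclassically, and the rest comes from a known limit theorem.

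Let $H_n$ be the space of polynomials of degree less than $n$, and let $P$ be the orthogonal projection onto $H_n$ in $L^2(\omega\,dA)$. The integrand of $Z_N$ is the Vandermonde determinant of $z_1,\bar z_1,\dots,z_N,\bar z_N$ times $\prod(z_j-\bar z_j)\omega(z_j)$. By de Bruijn's formula and the symmetry of $\omega$, $Z_N/N!$ is the Pfaffian of the matrix $\big(4i\int z^j\bar z^ky\,\omega\,dA\big)$. Hence
$$
(Z_N/N!)^2=4^nD_n\,|\det(PyP|_{H_n})|.\tag{1.5}
$$

Fix a real $b\in C_c^\infty(\mathbb C)$ with $b(\bar z)=-b(z)$ and $b=y$ near $S$, and put $Y=PbP|_{H_n}$. The antiunitary map $p(z)\mapsto\overline{p(\bar z)}$ anticommutes with $Y$, so the spectrum of $Y$ is symmetric about $0$. We cannot apply (1.4) to $\det Y$, because $b$ changes sign on the droplet.

Let $\lambda_1\le\lambda_2\le\cdots$ be the positive eigenvalues. Set $l_\epsilon(\lambda)=\log|\lambda-i\epsilon|$ and $g_\epsilon=l_0-l_\epsilon$. With an even cutoff $\chi$ near $0$, we write
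$$
\log|\det Y|=\underbrace{2\sum_{k\le M}(\chi g_\epsilon)(\lambda_k)}_{\text{exact part}}+\underbrace{2\sum_{k>M}(\chi g_\epsilon)(\lambda_k)}_{\text{Bohr–Sommerfeld part}}+\underbrace{\operatorname{Tr}\big(l_\epsilon+(1-\chi)g_\epsilon\big)(Y)}_{\text{macroscopic part}}.\tag{1.6}
$$
We let $n\to\infty$ first, then $M\to\infty$, and then $\epsilon\to0$.

The main work is to locate the small eigenvalues to within $O(n^{-3/2})$. We do so with approximate eigenfunctions that run along $S\cap\{y=\lambda\}$ and close up along $\partial S$. Inside $S$ they are the usual WKB states for Toeplitz operators [7]. Along $\partial S$ they are modelled on the quasipolynomials of Hedenmalm and Wennman [9]. The new step is the junction between the two.

The factor $D_n$ is treated by the method of [3], as a product of norms of orthogonal polynomials starting from degree zero.

Section 2 evaluates the exact parts of both products. Sections 3 and 4 treat the macroscopic part and the Bohr–Sommerfeld part. Theorems 1.1 and 1.2 are proved in Sections 5 and 6.

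## 2. The exact part

Since $\prod_{k\le M}(k-\frac12)=\Gamma(M+\frac12)/\Gamma(\frac12)$, Stirling's formula gives
$$
\lim_{M\to\infty}\Big(\sum_{k=1}^M\log(k-\tfrac12)-\int_0^M\log s\,ds\Big)=\frac12\log2.\tag{2.1}
$$

Next assume (G), and write $Q_0=\rho_0(|z|^2-\alpha\operatorname{Re}z^2)$ with $-1<\alpha<1$. Set $c_0=1/(\rho_0(1-\alpha^2))$. Let $D_{M,n}$ be the $M\times M$ moment determinant of $e^{-nQ}$. For fixed $M$, Laplace's method in its $M$-fold integral representation allows us to replace $Q$ by $Q_0$.

The monic orthogonal polynomials for $e^{-nQ_0}$ are Hermite polynomials, with squared norms $j!\sqrt{1-\alpha^2}\,(c_0/n)^{j+1}$ [8]. Thus
$$
\log D_{M,n}=\log G(M+1)+\frac{M^2}2\log\frac{c_0}n-\frac M2\log(n\rho_0)+o(1),
$$
where $G$ is the Barnes function. Its expansion at infinity yields
$$
\lim_{M\to\infty}\lim_{n\to\infty}\Big(\log D_{M,n}-\Big\{\frac{M^2}2\log\frac{c_0M}n-\frac34M^2+\frac M2\log\frac{2\pi}{n\rho_0}-\frac{\log M}{12}\Big\}\Big)=\zeta'(-1).\tag{2.2}
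$$

## 3. The macroscopic part

Put $\nu_n(g)=\operatorname{Tr}g(Y)-n\int g(y)\,d\mu$. Let $\mathbb E_f$ denote expectation for the $n$-point determinantal gas with weight $\omega$.

**Lemma 3.1.** *There are $C$ and $k$ such that $|\nu_n(g)|\le C\|g\|_{C^k}$ for all large $n$ and all smooth $g$ on $[-\|b\|_\infty,\|b\|_\infty]$.*

*Proof.* Apply Taylor's formula to the spectral measure of $b$ in each eigenvector of $Y$, as in [12]. This gives
$$
|\operatorname{Tr}Pg(b)P-\operatorname{Tr}g(Y)|\le\tfrac12\|g''\|_\infty\operatorname{Tr}(Pb^2P-Y^2).
$$
The last trace is the variance of $\sum b(z_j)$, and $\operatorname{Tr}Pg(b)P=\mathbb E_f\sum g(b(z_j))$. By (1.4), linear statistics centred with $n\mu$ have bounded moments under $\mathbb E_f$. So $\nu_n(g)$ is bounded for each $g$, and the Banach–Steinhaus theorem gives the claim. ∎

**Lemma 3.2.** $\displaystyle\lim_{\epsilon\downarrow0}\lim_{n\to\infty}\nu_n(l_\epsilon)=2\mathcal K(f)-\log2.$

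*Proof.* Let $h=\log(b-i\epsilon)$, which is a constant plus a complex $C_c^\infty$ function. By Andréief's identity, $\det(Y-i\epsilon)=\mathbb E_fe^{\sum h(z_j)}$. By Vitali's theorem, the exponentiated form of (1.4) extends to complex $g$, with $\mathfrak v$ bilinear. Therefore
$$
\nu_n(l_\epsilon)\to\operatorname{Re}\big(\mathfrak m(h)+\tfrac12\mathfrak v(h,h)+\mathfrak v(h,f)\big).
$$
On $S$ we have $\Delta h+\nabla h\cdot\nabla h=0$. For harmonic functions, $\int_U\nabla g\cdot\nabla h\,dA=2\sum_{k\ne0}|k|g_kh_{-k}$. So the limit is the real part of
$$
-\frac18\int_S\frac{\partial_y\Lambda}{y-i\epsilon}\,dA+\frac14\sum_U\sum_{k\ge1}k\big(2h_kh_{-k}-h_k\Lambda_{-k}-h_{-k}\Lambda_k\big).\tag{3.1}
$$
The integral converges as $\epsilon\to0$ by dominated convergence. If $U$ is not crossing, then $h\to v+\text{const}$ smoothly on $\partial U$.

Let $U$ be crossing. As a function of $w=e^{i\theta}$, $y$ extends analytically to an annulus and has simple zeros at $\pm1$. The derivative $\partial_\theta y$ has opposite signs at these points. So $y-i\epsilon$ has one zero $a$ just outside the circle and one zero $a'$ just inside. Their limits are $1$ and $-1$ in some order. We may write
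$$
y-i\epsilon=(1-w/a)(1-a'/w)e^{u^\epsilon(w)},
$$
where $u^\epsilon\to u=v-\log|2\sin\theta|$ uniformly on an annulus, up to an additive constant. For $k\ge1$,
$$
h_k=u^\epsilon_k-a^{-k}/k,\qquad h_{-k}=u_{-k}^\epsilon-a'^k/k.
$$
The coefficients of $u$ and $\Lambda$ are real and even, and $\sum_k(a'/a)^k/k\to-\log2$. So the contribution of $U$ to (3.1) tends to
$$
\frac12\sum_{k\ge1}\big(ku_k^2-ku_k\Lambda_k-1_{k\text{ even}}(2u_k-\Lambda_k)\big)-\frac12\log2.
$$
Substituting $u_k=v_k+1_{k\text{ even}}/k$ and comparing with (1.2) proves the lemma. ∎

## 4. The Bohr–Sommerfeld part

Let $A(\lambda)=\mu\{y<\lambda\}$. Near $0$ this function is smooth, and $A'$ is positive and even. This section proves the following.

**Proposition 4.1.** *There are $\delta>0$, $C>0$, and a smooth real function $\Theta$ on $[-\delta,\delta]$, all independent of $n$, with the following property. If $n$ is large, $|\lambda|\le\delta$, and*
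$$
nA(\lambda)+\Theta(\lambda)\in\mathbb Z,\tag{4.1}
$$
*then $Y$ has an eigenvalue within $Cn^{-3/2}$ of $\lambda$.*

Below, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(e^{-nQ}dA)$. This norm is equivalent to that of $L^2(\omega\,dA)$, uniformly in $n$. All data depend smoothly on $\lambda$, and all estimates are uniform for $|\lambda|\le\delta$. By (A), $Q-\check Q\ge c\log(2+|z|)$ outside any neighbourhood of $S$.

### 4.1 Edge waves

**Lemma 4.2.** *Let $u$ be locally Lipschitz, with $\bar\partial u$ supported in $S$ and $u=O(|z|^{n-1})$. There is $p\in H_n$ with $u-p=O(|z|^{n-2})$ and $\|u-p\|\le C\|\bar\partial u\|$.*

*Proof.* Hörmander's estimate [10, Theorem 4.2.6], with the subharmonic weight $(n-1)\check Q$, gives $u_0$ with $\bar\partial u_0=\bar\partial u$ and
$$
\int|u_0|^2e^{-(n-1)\check Q}(1+|z|^2)^{-1/2}dA\le2\int|\bar\partial u|^2e^{-(n-1)\check Q}(1+|z|^2)^{3/2}dA.
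$$
The right side is at most $C\|\bar\partial u\|^2$, and the left side is at least $c\|u_0\|^2$. Its finiteness forces $u_0=O(|z|^{n-2})$. Take $p=u-u_0$. ∎

Fix a component $U$, and let $\Gamma=\partial U$ and $\Phi=\psi_U^{-1}$. We use $w=\Phi(z)$ as a coordinate near $\overline U$; a prime on $\Phi$, $E$, $B$, $a$, $\varphi$ or $\mathcal V$ is a derivative in $z$.

The function $\check Q|_U$ continues harmonically across $\Gamma$ to a function $V=2\operatorname{Re}\mathcal V$, with $\mathcal V$ locally holomorphic. Since $\check Q$ is $C^1$, we have $Q-V=2\rho\,d^2+O(d^3)$, where $d$ is the distance to $\Gamma$. Hence $Q-V=t^2$ near $\Gamma$, with $t$ real-analytic and positive on the side of $U$.

Put $E=E_0e^{n\mathcal V}$, where $E_0=\Phi$ if $U$ is unbounded and $E_0=1$ otherwise. Then $E$ is single-valued and zero-free, and $p/E$ is holomorphic in all of $U$ for every $p\in H_n$. Near $\Gamma$,
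$$
|E|^2e^{-nQ}=|E_0|^2e^{-nt^2}.
$$
Let $\chi_U$ be a smooth cutoff equal to $1$ near $\overline U$ and supported in the union of $U$ and a thin collar of $\Gamma$. Then $\|\chi_UE\|\asymp n^{-1/4}$. The contribution to this norm from outside any fixed collar is exponentially small.

**Lemma 4.3.** *Let $K$ be bounded, and smooth near $\Gamma$. Suppose that $K=\rho^{1/2}|\Phi'|\,\overline{\Xi}$ on $\Gamma$, with $\Xi$ holomorphic near $|w|\le1$. If $p\in H_n$ and $\Xi p/E$ vanishes at $w=0$, then*
$$
|\langle\chi_UKE,p\rangle|\le Cn^{-5/4}\|p\|.
$$

*Proof.* Up to an exponentially small error, replace $\chi_U$ by a two-sided cutoff $\tilde\chi(t)$. Put
$$
K_0=-\sqrt2\,|E_0|^{-2}\,\partial t\;\overline{\Xi\Phi'/\Phi}.
$$
On $\Gamma$ we have $\partial t=-\sqrt{\rho/2}\,\Phi'/(\Phi|\Phi'|)$, so $K_0=K$ there. Since $\partial t\,dz\wedge d\bar z=dt\wedge d\bar z$,
$$
\langle\tilde\chi K_0E,p\rangle=\text{const}\int\tilde\chi(t)e^{-nt^2}\,\overline{\oint_{\Gamma_t}\frac{\Xi p}E\frac{dw}w}\;dt=0,
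$$
where $\Gamma_t$ are the level curves of $t$.

Next write $K-K_0=tK_1$ and use $te^{-nt^2}=-\partial(e^{-nt^2})/(2n\,\partial t)$. Integration by parts gives
$$
\langle\tilde\chi tK_1E,p\rangle=\frac1{2n}\int\partial\Big(\frac{\tilde\chi K_1|E_0|^2}{\partial t}\Big)e^{-nt^2}\,\overline{p/E}\;dA.
$$
The Cauchy–Schwarz inequality finishes the proof. ∎

### 4.2 Beams

For small $\lambda$, the set $S\cap\{y=\lambda\}$ consists of intervals $I_1,\dots,I_m$, ordered from left to right. The boundary of each crossing component meets the line $y=\lambda$ transversally at two points. These are the right end of some $I_i$ and the left end of $I_{i+1}$, with indices modulo $m$.

Near $I_i$, let $\varphi=\varphi_i$ be holomorphic with $\varphi'=\partial Q$ and $2\operatorname{Re}\varphi=Q$ on the line. Then
$$
W:=Q-2\operatorname{Re}\varphi=2\rho\,(y-\lambda)^2+O(|y-\lambda|^3).
$$
The function $\kappa=(y-\lambda)e^f/\partial W$ is real-analytic and zero-free near $I_i$. Differentiating the expansion of $W$ shows that, on the line, $|\kappa|=e^f/(2\rho)$ and $\partial_y\arg\kappa=-\frac12\partial_xL$.

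Let $a=a_i$ be holomorphic with $a'/a=-\partial\kappa/\kappa$ on the line. There,
$$
\partial_x\log|a|^2=-\partial_x\log|\kappa|-\partial_y\arg\kappa=\partial_x(\tfrac32L-f).
$$
So we may normalize $a$ by
$$
|a|^2=\rho^{3/2}e^{-f}\quad\text{on }y=\lambda.\tag{4.2}
$$
Near $I_i$ put $B=c_ia_ie^{n\varphi_i}$, with constants $|c_i|=1$ to be chosen. Let $\mathcal L=\frac1n(\partial-B'/B)$.

Write $u_1\equiv u_2$ if $u_1-u_2$ is orthogonal to $H_n$. We have $(y-\lambda)e^f=\kappa(\partial Q-\varphi')$. So for smooth $u_1$ supported near the intervals, integration by parts gives
$$
(y-\lambda)e^fu_1\equiv\kappa\,\mathcal Lu_1+\frac1n\Big(\partial\kappa+\kappa\frac{a'}a\Big)u_1,\qquad\partial\kappa+\kappa\frac{a'}a=O(|y-\lambda|).\tag{4.3}
$$

### 4.3 Matching

Choose small discs about the endpoints of the intervals, in which both $B$ and $E$ are defined. Let $\chi_0$ be a cutoff in $y-\lambda$, equal to $1$ near $0$. Take its support and the collars so thin that, near $S$, they meet only inside these discs.

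Fix a crossing $U$. Let $z_1$ be the right end of $I_i$ and $z_2$ the left end of $I_{i+1}$, both on $\Gamma$, and put $w_j=\Phi(z_j)$. On the unit circle define $g=\chi_0B/E=g_1+g_2$, with $g_j$ supported near $w_j$.

On $\Gamma$ we have $\operatorname{Re}(\varphi-\mathcal V)=-W/2$. At $z_j$,
$$
(\varphi-\mathcal V)'=0,\qquad(\varphi-\mathcal V)''=\partial^2(t^2-W)=\rho\,(1+\bar{\mathsf n}^2),
$$
where $\mathsf n$ is the unit normal to $\Gamma$. The second derivative has modulus $2\rho|\Phi'||\partial_\theta y|$. For smooth $k$, Laplace's method gives
$$
\frac1{2\pi i}\oint g_jk\,dw=n^{-1/2}\big(\gamma_jk(w_j)+O(n^{-1})\big),\qquad\gamma_j=c\,e^{n(\varphi-\mathcal V)(z_j)}\gamma_j^\circ.\tag{4.4}
$$
Here $c$ is $c_i$ for $j=1$ and $c_{i+1}$ for $j=2$, and $\gamma_j^\circ$ does not depend on $n$. By (4.2),
$$
|\gamma_j^\circ|^2=\frac{|a|^2|\Phi'|^2}{2\pi|(\varphi-\mathcal V)''|}=\frac1{4\pi|\partial_\theta T(w_j)|},\qquad T:=\frac{(y-\lambda)e^f}{\rho^{1/2}|\Phi'|}.\tag{4.5}
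$$

The real function $T$ on the circle has simple zeros at $w_1,w_2$ and no other zeros. It therefore factors as
$$
T=\vartheta\,\frac{(w-w_1)(w-w_2)}w\,|\mathcal O(w)|^2,
$$
with $|\vartheta|=1$ and $\mathcal O$ holomorphic and zero-free near the closed disc, $\mathcal O(0)>0$. Put
$$
F=\frac{C_U}{\mathcal O(w)(w-w_1)(w-w_2)}.
$$
On the circle,
$$
(y-\lambda)e^fF=\rho^{1/2}|\Phi'|\,\overline\Xi,\qquad\Xi=\overline{C_U\vartheta}\;w\,\mathcal O(w).\tag{4.6}
$$

We want $F$ to have polar parts $\gamma_j/(w_j-w)$. A suitable constant $C_U$ exists exactly when
$$
\gamma_1\mathcal O(w_1)+\gamma_2\mathcal O(w_2)=0.\tag{4.7}
$$
Since $|\partial_\theta T(w_j)|=|w_1-w_2||\mathcal O(w_j)|^2$, (4.5) shows that $|\gamma_j^\circ\mathcal O(w_j)|$ is the same for $j=1,2$. So (4.7) reads
$$
c_{i+1}/c_i=\exp\big\{n\big(\varphi_i(z_1)-\mathcal V(z_1)+\mathcal V(z_2)-\varphi_{i+1}(z_2)\big)-2\pi i\,\Theta_i(\lambda)\big\},
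$$
with $\Theta_i$ smooth, real, and independent of $n$. The right side has modulus one.

These $m$ equations can be solved if the product of their right sides is $1$. We have $d\varphi=\partial Q\,dz$ on the intervals and $d\mathcal V=\partial Q\,dz$ on $\partial S$. So the coefficients of $n$ add up to $\oint\partial Q\,dz$, taken clockwise around the boundary of $S\cap\{y<\lambda\}$. (Holes that are not crossing contribute zero to this integral.) By Stokes' theorem the integral is $-2\pi iA(\lambda)$. The solvability condition is therefore (4.1), with $\Theta=\sum_i\Theta_i$.

Assume (4.1), and choose the $c_i$ and $C_U$ accordingly. Let $\mathcal Cg(w)=\frac1{2\pi i}\oint\frac{g(s)}{s-w}ds$. Define
$$
u=1_S\chi_0B+\sum_{U\text{ crossing}}\chi_UE\,(\mathcal Cg+F_U),\qquad F_U=n^{-1/2}\Big(F-\sum_{j=1,2}\frac{\gamma_j}{w_j-w}\Big).\tag{4.8}
$$
The function $F_U$ is holomorphic near the closed disc and is $O(n^{-1/2})$. The jump of $\mathcal Cg$ cancels that of $1_S\chi_0B$, so $u$ is continuous. Thus $\bar\partial u$ comes only from the cutoffs. It is supported in $S$ and is exponentially small in norm.

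### 4.4 Bound on the residual

The operator $\mathcal C$ is bounded from $L^2$ of the unit circle to $L^2$ of each nearby concentric circle, uniformly in the radius. Hence
$$
\|\chi_UE\,\mathcal Ch\|\le Cn^{-1/4}\|h\|_{L^2}.
$$
We have $\|g_j\|_{L^2}=O(n^{-1/4})$ and $\|(s-w_j)g_j\|_{L^2}=O(n^{-3/4})$. Also
$$
(w-w_j)\,\mathcal Cg_j=\mathcal C\big((s-w_j)g_j\big)-\frac1{2\pi i}\oint g_j\,ds,
$$
and the last term is $O(n^{-1/2})$. Finally, $|B|^2e^{-nQ}=|a|^2e^{-nW}$. These facts give
$$
\|u\|\asymp n^{-1/4},\qquad\|(b-\lambda)u\|=O(n^{-3/4}).\tag{4.9}
$$
By (4.4), outside fixed neighbourhoods of $w_1$ and $w_2$,
$$
\mathcal Cg+F_U=n^{-1/2}\big(F+O(n^{-1})\big).\tag{4.10}
$$

Let $\chi_1$ be a cutoff equal to $1$ near the intervals and supported in a small neighbourhood of them on which $\chi_0=1$. The function $\chi_1u$ is smooth. Apply (4.3) to it. The last term of (4.3) has norm $O(n^{-7/4})$ by (4.9). So does the term $\frac1n\kappa u\,\partial\chi_1$, by (4.10). Therefore
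$$
(b-\lambda)e^fu\equiv(1-\chi_1)(b-\lambda)e^fu+\chi_1\kappa\,\mathcal Lu+O_{L^2}(n^{-7/4}).\tag{4.11}
$$

We now compute $\mathcal Lu$. We have $\mathcal LB=0$. Near $w_j$ put
$$
X_n=\frac{E'/E-B'/B}{n\Phi'}=\frac{\xi}{\Phi'}+O(n^{-1}),\qquad\xi=\mathcal V'-\varphi',
$$
and recall that $\xi(z_j)=0$. For holomorphic $H$,
$$
\mathcal L(EH)=E\Phi'\big(\tfrac1n\partial_wH+X_nH\big).
$$
On the circle, $\partial_wg_j=-nX_ng_j$, up to an exponentially small term supported away from $\operatorname{supp}\chi_1$. So on $\operatorname{supp}\chi_1$, up to an exponentially small error,
$$
\Big(\frac1n\partial_w+X_n\Big)\mathcal Cg_j=\frac1{2\pi i}\oint\frac{X_n(w)-X_n(s)}{s-w}\,g_j(s)\,ds=n^{-1/2}\Big(\frac\xi{\Phi'}\frac{\gamma_j}{w_j-w}+O(n^{-1})\Big).
$$
The last step is (4.4), applied to a difference quotient that is holomorphic and bounded in both variables.

The remaining terms of $\mathcal Cg+F_U$ are holomorphic near $w_j$ and of size $n^{-1/2}$. On them the operator acts as multiplication by $\xi/\Phi'$, up to $O(n^{-3/2})$. Thus, on $\operatorname{supp}\chi_1$,
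$$
\mathcal Lu=n^{-1/2}\chi_UE\,\big(\xi F+O(n^{-1})\big),
$$
up to terms of exponentially small norm.

On the support of $1-\chi_1$ the beam $1_S\chi_0B$ has exponentially small norm, and (4.10) applies. So (4.11) becomes
$$
(b-\lambda)e^fu\equiv n^{-1/2}\sum_U\chi_UK_UE+O_{L^2}(n^{-7/4}),\qquad K_U=\big((1-\chi_1)(b-\lambda)e^f+\chi_1\kappa\xi\big)F.
$$
The function $K_U$ is smooth, because the zeros of $\xi$ cancel the poles of $F$. On $\Gamma$ we have $\xi=\partial W$, so $K_U=(y-\lambda)e^fF$ there. By (4.6) and Lemma 4.3,
$$
|\langle(b-\lambda)e^fu,p\rangle|\le Cn^{-7/4}\|p\|\qquad(p\in H_n).
$$
By Lemma 4.2, $u$ is exponentially close to some $\tilde u\in H_n$. With (4.9), this gives $\|(Y-\lambda)\tilde u\|\le Cn^{-3/2}\|\tilde u\|$. Since $Y$ is self-adjoint in $L^2(\omega\,dA)$, Proposition 4.1 follows. ∎

## 5. Proof of Theorem 1.1: computation of $\det Y$

Put $s(\lambda)=n(A(\lambda)-A(0))+\Theta(\lambda)-\Theta(0)$.

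**Lemma 5.1.** *There is $\delta_1>0$ such that, for large even $n$, zero is not an eigenvalue of $Y$, and the eigenvalues in $(0,\delta_1]$ satisfy*
$$
s(\lambda_k)=k-\tfrac12+O(n^{-1/2})
$$
*uniformly in $k$.*

*Proof.* We may assume $\delta<\frac12$. The solutions of (4.1) have spacing of order $1/n$, so Proposition 4.1 assigns distinct eigenvalues to them. Call all other eigenvalues, counted with multiplicity, *extra*.

Take a smooth $0\le\chi\le1$ supported in $(-\delta/2,\delta/2)$ and equal to $1$ near $0$. For fixed $\epsilon<\frac12$, the assigned eigenvalues contribute
$$
\int\chi l_\epsilon\,(nA'+\Theta')\,d\lambda+o(1)
$$
to $\operatorname{Tr}(\chi l_\epsilon)(Y)$. Hence
$$
\sum_{\text{extra}}(\chi l_\epsilon)(\lambda)=\nu_n(l_\epsilon)-\nu_n((1-\chi)l_\epsilon)-\int\chi l_\epsilon\Theta'\,d\lambda+o(1).
$$
By Lemmas 3.1 and 3.2, the lower limit of the right side as $n\to\infty$ is at least $-C$, with $C$ independent of small $\epsilon$. Every term on the left is nonpositive, and an extra eigenvalue in $[-\epsilon,\epsilon]$ contributes at most $\log(\sqrt2\epsilon)$. So for a small fixed $\epsilon=\delta_1$ and large $n$, there is no extra eigenvalue in $[-\delta_1,\delta_1]$.

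In particular, the eigenvalues in this interval are simple. The spectrum is symmetric and $n$ is even, so $0$ has even multiplicity. Hence $0$ is not an eigenvalue, and $\pm\lambda_1$ are assigned to consecutive solutions of (4.1). It follows that $s(\lambda_1)-s(-\lambda_1)=1+O(n^{-1/2})$. Taylor's formula gives $s(\lambda_1)+s(-\lambda_1)=O(n^{-1})$. This proves the claim for $k=1$, and (4.1) gives it for all $k$. ∎

Now take $\chi$ in (1.6) to be supported in $(-\delta_1,\delta_1)$, and let $G_n(s)=(\chi g_\epsilon)(\lambda(s))$, where $\lambda(s)$ is the inverse of $s(\lambda)$.

*The exact part.* Uniformly for $0<s\le M$,
$$
G_n(s)=\log s-\log(n\epsilon A'(0))+o(1).
$$
By Lemma 5.1 and (2.1),
$$
\lim_{M\to\infty}\lim_{n\to\infty}\Big(\sum_{k\le M}(\chi g_\epsilon)(\lambda_k)-\int_0^MG_n\,ds\Big)=\frac12\log2.
$$

*The Bohr–Sommerfeld part.* We have $G_n'=O(s^{-1})$ and $G_n''=O(s^{-2})$. Lemma 5.1 and the midpoint rule give
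$$
\sum_{k>M}(\chi g_\epsilon)(\lambda_k)=\int_M^\infty G_n\,ds+O(M^{-1})+O(n^{-1/2}\log n).
$$
Moreover $\int|g_\epsilon|\,d\lambda=\pi\epsilon$, so
$$
2\int_0^\infty G_n\,ds=n\int(\chi g_\epsilon)(y)\,d\mu+O(\epsilon).
$$
Together with the exact part, this shows that $\nu_n(\chi g_\epsilon)=\log2+O(\epsilon)+o(1)$.

*The macroscopic part.* Lemma 3.1 gives $\nu_n((1-\chi)g_\epsilon)=O(\epsilon^2)$, and Lemma 3.2 evaluates $\nu_n(l_\epsilon)$.

Adding the three parts and letting $\epsilon\to0$, we obtain
$$
\log|\det Y|=n\int\log|y|\,d\mu+2\mathcal K(f)+o(1).\tag{5.1}
$$

It remains to replace $b$ by $y$. For $p\in H_n$, the sub-mean value inequality on $S$ and the maximum principle give the standard bound $|p|^2e^{-n\check Q}\le Cn\|p\|^2$ on $\mathbb C$. Hence $P(y-b)P$ has exponentially small norm. All eigenvalues of $Y$ have modulus at least $c/n$, so (5.1) also holds for $PyP$. Inserting it into (1.5) gives (1.1). ∎

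## 6. Proof of Theorem 1.2: computation of $D_n$

Let $f=0$, and let $h_j$ be the squared norm of the monic orthogonal polynomial of degree $j$. We write
$$
\log D_n=\log D_{M,n}+\sum_{J=M+1}^n\log h_{J-1}.\tag{6.1}
$$
The first term is given by (2.2).

Let $S_\tau$ be the droplet of mass $\tau$, which is $\sqrt\tau$ times the droplet of $Q_\tau$. In this section $r,\Phi,V,\Omega,\mathcal F$ and the extension $g^S$ refer to $S_\tau$. Write $V=2\tau\log|z|-\ell(\tau)+o(1)$ at infinity. We use the coordinate $s+i\theta=-\log\Phi(z)$, and set
$$
q=\log\Big|\frac{dz}{d(s+i\theta)}\Big|,\qquad\sigma=L+2q,\qquad\mathcal N=\partial_s(L-L^S)\big|_{s=0^+}.
$$
Subscripts denote partial derivatives, $\langle\cdot\rangle$ is the mean over $\theta$ at $s=0$, and a prime is $d/d\tau$.

Differentiate the conditions $V=Q$ and $\nabla V=\nabla Q$ on $\partial S_\tau$ in $\tau$. This gives $\partial_\tau V=2s$, and shows that the boundary moves with velocity $\dot s=e^{-\sigma}/2$ in the coordinate $s$. Hence
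$$
\ell'=2\log r,\qquad d\mu=d\tau\,\frac{d\theta}{2\pi}.
$$
Also $\int_0^1\ell\,d\tau=-I[\mu]$, because $-\ell$ is the derivative of the minimal energy with respect to the mass.

**Lemma 6.1.** *For $M$ large, uniformly for $M<J\le n$, and with $\tau=J/n$,*
$$
\log h_{J-1}=n\ell+\frac12\log\frac{2\pi}n-\frac12\langle\sigma\rangle+\frac{\beta(\tau)}n+O(J^{-2}),
$$
*where*
$$
\beta=\frac1{48}\Big\langle\dot s\,\big(3(\mathcal N+2)^2+3\sigma_\theta^2-\sigma_s^2-3\sigma_{ss}-3\sigma_{\theta\theta}\big)\Big\rangle.
$$

*Proof.* Rescaling by $\sqrt\tau$ turns $e^{-nQ}$ into $e^{-JQ_\tau}$. By (G), the local data of the potentials $Q_\tau$ form a compact family. The bound $Q_\tau-\check Q_\tau\ge c\log(2+|z|)$ away from the droplet is also uniform. On bounded sets this follows from compactness, and at infinity from (A) and the bound $Q\ge c\log(1+|z|^2)$. So Lemmas 4.2 and 4.3 and Laplace's method apply uniformly, with $J$ as the large parameter.

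Let $F$ be holomorphic and zero-free in the closed exterior, with $|F|^2=\rho^{1/2}|\Phi'|$ on $\partial S_\tau$. Put $u=\chi_UEF$, which grows like $z^{J-1}$. Lemma 4.3 with $\Xi=1/F$ gives
$$
|\langle u,p\rangle|\le CJ^{-1}\|u\|\|p\|\qquad(\deg p\le J-2).
$$
By Lemma 4.2, $u$ is exponentially close to a polynomial with the same leading coefficient $u_\infty$. By Pythagoras' theorem,
$$
h_{J-1}=|u_\infty|^{-2}\|u\|^2\,(1+O(J^{-2})).
$$

The function $k=\log(|F\Phi|^2e^{2q})$ is bounded and harmonic for $s>0$, and equals $\sigma/2$ at $s=0$. Therefore $|u_\infty|^2=e^{-n\ell+\langle\sigma\rangle/2}$. Up to an exponentially small relative error,
$$
\|u\|^2=\frac1\pi\iint e^{k-n(Q-V)}ds\,d\theta,
$$
integrated over a collar. From $(\partial_s^2+\partial_\theta^2)(Q-V)=4e^\sigma$ we get
$$
Q-V=e^\sigma\Big(2s^2+\frac23\sigma_ss^3+\frac16(\sigma_{ss}+\sigma_s^2-\sigma_{\theta\theta}-\sigma_\theta^2)s^4+\cdots\Big),
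$$
with coefficients evaluated at $s=0$. Laplace's method gives $\|u\|^2=\sqrt{2\pi/n}\,(1+\beta/n+O(J^{-2}))$, where
$$
\beta=\Big\langle\frac{\dot s}2\Big(\frac{k_{ss}+k_s^2-k_s\sigma_s}2-\frac{\sigma_{ss}+\sigma_s^2-\sigma_{\theta\theta}-\sigma_\theta^2}8+\frac{5\sigma_s^2}{24}\Big)\Big\rangle.
$$Finally, $k_{ss}=-\sigma_{\theta\theta}/2$. Since $q-s$ is bounded and harmonic, $2k_s=\sigma_s-\mathcal N-2$. Substituting these gives the stated $\beta$, and $\beta/n=O(1/J)$ by scaling. ∎

**Lemma 6.2.** $\mathcal F'=\beta+\frac16(\log r)'-\frac14\langle\sigma\rangle'$.

*Proof.* The harmonic function $\partial_\tau L^S$ has boundary values $\dot s\mathcal N$, and $\partial_\tau s=-\dot s^S$ at fixed $z$. This gives the Hadamard formulas
$$
(\log r)'=\langle\dot s\rangle,\qquad\langle\sigma\rangle'=\langle\dot s(\mathcal N+2)\rangle,
$$
$$
\Big(\int_{\mathbb C}|\nabla L^S|^2dA\Big)'=2\langle\dot s\mathcal N^2\rangle,\qquad\Big(\int_{S_\tau}\Delta L\,dA\Big)'=2\langle\dot s(\sigma_{ss}+\sigma_{\theta\theta})\rangle.
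$$
Put $X=q_s^2+q_\theta^2-2q_{\theta\theta}$. We have $\varkappa=e^{-q}q_s$, and the first variation of curvature gives
$$
\Big(\oint\varkappa L\,|dz|\Big)'=2\pi\langle\dot s(q_sL_s+q_\theta L_\theta-L_{\theta\theta})\rangle.
$$
Substitute $L=\sigma-2q$ and use $\langle\dot s\sigma_{\theta\theta}\rangle=\langle\dot s\sigma_\theta^2\rangle$. We find
$$
\Big(\int_{S_\tau}|\nabla L|^2dA+\frac4\pi\oint\varkappa L\,|dz|\Big)'=2\langle\dot s(\sigma_s^2-3\sigma_\theta^2-4X)\rangle.
$$
Next, $\Omega=s-q$ and $\partial_\tau\Omega=-\dot s^S-\partial_s\dot s^S$. Green's formula and the identity $\langle\Omega_s\,\partial_s\dot s^S\rangle=\langle\Omega_\theta\,\partial_\theta\dot s\rangle$ give
$$
\Big(\int_U|\nabla\Omega|^2dA\Big)'=-2\langle\dot s(\Omega_s^2+\Omega_\theta^2)\rangle-4\langle\Omega_s\,\partial_\tau\Omega\rangle=-2\langle\dot s(X-1)\rangle.
$$
In (1.3) the terms containing $X$ cancel. Both sides of the lemma equal
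$$
\frac1{48}\big\langle\dot s\,(3\mathcal N^2+3\sigma_\theta^2-\sigma_s^2-3\sigma_{ss}-3\sigma_{\theta\theta}-4)\big\rangle.\qquad∎
$$

We now sum in (6.1). By (G), $\ell^{(4)}=O(\tau^{-3})$, and both $\langle\sigma\rangle''$ and $\beta'$ are $O(\tau^{-2})$. Also $\langle\sigma\rangle=\langle L\rangle+\ell'$. The Euler–Maclaurin formula and the two lemmas give
$$
\sum_{J=M+1}^n\log h_{J-1}=\Psi(1)-\Psi(M/n)+O(M^{-1}),
$$
where
$$
\Psi(\tau)=n^2\int_0^\tau\ell+\frac{n\tau}2\log\frac{2\pi}n-\frac n2\int_0^\tau\langle L\rangle+\mathcal F(\tau).
$$

As $\tau\to0$, the rescaled droplet tends to the ellipse with exterior map $\sqrt{c_0}\,(1/w+\alpha w)$. For this ellipse, $\int_U|\nabla\Omega|^2dA=-2\log(1-\alpha^2)$. Hence
$$
\ell=\tau\log(c_0\tau)-\tau+O(\tau^{3/2}),\qquad\langle L\rangle=\log\rho_0+O(\sqrt\tau),\qquad\mathcal F(\tau)=-\tfrac1{12}\log\tau+O(\sqrt\tau).
$$
So for fixed $M$, $\Psi(M/n)$ equals the expression in braces in (2.2), plus $\frac1{12}\log n+o(1)$. Letting $n\to\infty$ and then $M\to\infty$ in (6.1), we obtain
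$$
\log D_n=-n^2I[\mu]+\frac n2\log\frac{2\pi}n-\frac n2\int L\,d\mu-\frac1{12}\log n+\zeta'(-1)+\mathcal F+o(1).
$$
Theorem 1.2 follows from this formula with $n=2N$, Theorem 1.1, and Stirling's formula for $N!$. ∎
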